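\documentclass[aps,prd,preprint]{revtex4-2}
\usepackage{amsmath}
\begin{document}

\title{$W$ exchange in two-body decays of $B$ mesons\\ from a double ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The non-factorizable amplitude $E$ which drives $\bar B^0\to D_s^+K^-$ also interferes with the tree amplitude $T$ in $\bar B^0\to D^+\pi^-$ and $\bar B_s^0\to D_s^+K^-$. We show that a double ratio of four measured rates isolates this interference. The remainder is of second order in $U$-spin breaking. Apart from a small kinematical term, it also vanishes in the heavy quark limit and in the large $N_c$ limit. Present data give $|1+E/T|=0.957\pm0.011$ for the geometric mean over the two decays. The theoretical uncertainty is $0.015$ for 30\% flavor breaking, five times smaller than that of the existing method under the same hypothesis. The result forces the strong phase of $E/T$ to be obtuse, whatever the size of $E$.
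\end{abstract}

\maketitle

Factorization describes the color favored decays of $B$ mesons into a charmed and a light meson in the heavy quark limit~\cite{BBNS,BPS}. It does not account for $\bar B^0\to D_s^+K^-$, which proceeds by $W$ exchange. Soon after this decay and $B^0\to D_s^+\pi^-$ were observed, Terasaki~\cite{Terasaki} reproduced their rates by adding a hard pion amplitude to the factorized one, with six parameters adjusted to other decays. In that model the added amplitude also interferes with the main one in $\bar B^0\to D^+\pi^-$.

Later studies have sought this interference, between the exchange amplitude $E$ and the tree amplitude $T$, directly in the data. Fleischer, Serra and Tuning~\cite{FST} compared $\bar B^0\to D^{(*)+}K^-$ with $D^{(*)+}\pi^-$. The most precise result of this kind known to us is $|T/(T+E)|^2=1.076\pm0.027$~\cite{LLR}, i.e., $|1+E/T|=0.964\pm0.012$. For $\bar B_s^0\to D_s^+K^-$, the value $1.00\pm0.08$ has been obtained~\cite{FM}. However, the comparison of a kaon with a pion takes the flavor breaking in $T$ from factorization, while the measured pure tree amplitudes lie about 20\% below the factorized ones~\cite{Bordone}. A flavor dependence of only 15\% in this unexplained deficit would imitate the whole effect. Fits with general first order $SU(3)$ breaking~\cite{Davies,BBL} avoid such input, but the fit of Ref.~\cite{Davies} allows a phase of $E/T$ from $75^\circ$ to $165^\circ$ at $1\sigma$. It thus leaves even the sign of the interference open.

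In this note we determine the interference with no input on the first order breaking of $T$. Three known ideas are used. Gronau, Hern\'andez, London and Rosner~\cite{GHLR} found a linear relation among six $B\to DP$ amplitudes which survives first order breaking. The cancellation of odd orders between $U$-spin conjugate decays has been developed in Ref.~\cite{Uspin}. Double ratios protected by two independent limits go back to Grinstein~\cite{Grinstein}. What we add is a relation among measurable rates, an exact expression and a bound for its remainder, and the resulting constraints on $E/T$.

We begin with the amplitudes. Let $i,j,k,l$ run over $d$ and $s$, and write $\bar B_i=b\bar q_i$, $D_k=c\bar q_k$ and $P_l=q_l\bar u$, so that $P_d=\pi^-$ and $P_s=K^-$. The weak Hamiltonian is
\begin{equation}
H_j=\frac{G_F}{\sqrt2}V_{cb}V_{uj}^*
\bigl\{c_1(\bar q_ju)_L(\bar cb)_L+c_2(\bar cu)_L(\bar q_jb)_L\bigr\}.
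\end{equation}
In the correlation function of $H_j$ with three quark bilinears for the mesons, the $b$, $c$ and $u$ fields can each be contracted in only one way. The remaining fields, $q_i$, $q_l$, $\bar q_j$ and $\bar q_k$, can be paired in two ways. Therefore
\begin{equation}
\langle D_kP_l|H_j|\bar B_i\rangle
=V_{cb}V_{uj}^*\bigl\{T_{ij}\,\delta_{ik}\delta_{jl}
+E_{ik}\,\delta_{ij}\delta_{kl}\bigr\}.
\label{eq:Wick}
\end{equation}
This is the definition of topological amplitudes by Wick contractions~\cite{BS}. Each term contains all gluon exchanges and sea quark loops, and hence all final state interactions. The six resulting amplitudes are listed on the left of Table~1.

\begin{table}[t]
\begin{quote}
Table~1. Amplitudes for the $b\to c$ decays (left) and the $\bar b\to\bar u$ decays (right). The factors $V_{cb}$ and $V_{ub}^*$, respectively, are omitted. No flavor symmetry is assumed.
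\end{quote}
\begin{center}
\begin{tabular}{l c @{\qquad} l c}
\hline\hline
Decay & Amplitude & Decay & Amplitude\\
\hline
$\bar B^0\to D^+\pi^-$ & $V_{ud}^*(T_{dd}+E_{dd})$ &
$B^0\to D^+\pi^-$ & $V_{cd}(T'_{dd}+E'_{dd})$\\
$\bar B_s^0\to D_s^+K^-$ & $V_{us}^*(T_{ss}+E_{ss})$ &
$B_s^0\to D_s^+K^-$ & $V_{cs}(T'_{ss}+E'_{ss})$\\
\hline
$\bar B^0\to D^+K^-$ & $V_{us}^*T_{ds}$ &
$B^0\to D_s^+\pi^-$ & $V_{cs}T'_{ds}$\\
$\bar B_s^0\to D_s^+\pi^-$ & $V_{ud}^*T_{sd}$ &
$B_s^0\to D^+K^-$ & $V_{cd}T'_{sd}$\\
\hline
$\bar B^0\to D_s^+K^-$ & $V_{ud}^*E_{ds}$ &
$B^0\to D_s^+K^-$ & $V_{cd}E'_{ds}$\\
$\bar B_s^0\to D^+\pi^-$ & $V_{us}^*E_{sd}$ &
$B_s^0\to D^+\pi^-$ & $V_{cs}E'_{sd}$\\
\hline\hline
\end{tabular}
\end{center}
\end{table}

Put $e_i=E_{ii}/T_{ii}$. We define the mean exchange ratio $e=|e|\exp(i\phi)$ and a remainder $\Delta$ by
\begin{equation}
(1+e)^2=(1+e_d)(1+e_s),\qquad
1+\Delta=\frac{T_{dd}T_{ss}}{T_{ds}T_{sd}},
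\label{eq:def}
\end{equation}
where the root with $e\simeq(e_d+e_s)/2$ is taken. Let $\hat\Gamma=8\pi m_B^2\Gamma/p$ be the squared amplitude of a decay with width $\Gamma$ and final momentum $p$. From the three pairs in Table~1 we form
\begin{eqnarray}
X^4&=&\hat\Gamma(\bar B^0\to D^+\pi^-)\,\hat\Gamma(\bar B_s^0\to D_s^+K^-),\nonumber\\
Y^4&=&\hat\Gamma(\bar B^0\to D^+K^-)\,\hat\Gamma(\bar B_s^0\to D_s^+\pi^-),\nonumber\\
Z^4&=&\hat\Gamma(\bar B^0\to D_s^+K^-)\,\hat\Gamma(\bar B_s^0\to D^+\pi^-).
\end{eqnarray}
Each product contains each of the six mesons once, and each has the same CKM factor. Their ratios are therefore independent of the CKM elements, the lifetimes, the production ratio $f_s/f_d$ and the branching ratios of the charmed mesons. Inserting Eq.~(\ref{eq:Wick}), we obtain the identities
\begin{equation}
R\equiv\Bigl(\frac XY\Bigr)^4=|1+\Delta|^2\,|1+e|^4,\qquad
\Bigl(\frac ZY\Bigr)^2=\Bigl|\frac{E_{ds}E_{sd}}{T_{ds}T_{sd}}\Bigr|.
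\label{eq:R}
\end{equation}

Now write $m_{s,d}=\bar m\pm\mu$. We make the usual assumption of flavor expansions, that the amplitudes can be expanded in $\mu$, and denote the expansion parameter by $\epsilon\sim(m_s-m_d)/\Lambda$, with $\Lambda$ a hadronic scale. Reversing the sign of $\mu$ only exchanges the names $d$ and $s$, so that
\begin{equation}
T_{ss}(\mu)=T_{dd}(-\mu),\qquad T_{sd}(\mu)=T_{ds}(-\mu),
\end{equation}
and likewise for $E_{ik}$. It follows that $\Delta$, $e$ and $E_{ds}E_{sd}/(T_{ds}T_{sd})$ are even in $\mu$. At $\mu=0$ the $d$ and $s$ propagators coincide, so that the four $T_{ij}$ are equal, as are the four $E_{ik}$. There $\Delta=0$ and $E_{ds}E_{sd}/(T_{ds}T_{sd})=e^2$. Hence
\begin{equation}
\Delta=O(\epsilon^2),\qquad
\frac XY=|1+e|\,\{1+O(\epsilon^2)\},\qquad
\frac ZY=|e|\,\{1+O(\epsilon^2)\}.
\label{eq:triangle}
\end{equation}
Thus $X$, $Y$ and $Z$ are the sides of a triangle which fixes $|e|$ and $|\phi|$ with no first order correction.

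This alone would not suffice, since $\epsilon^2$ can be as large as $|e|\sim0.1$. However, $\Delta$ is suppressed further. Without loss of generality we write
\begin{equation}
T_{ij}=i\frac{G_F}{\sqrt2}\,f_{P_j}\,a^{(j)}\,(m_{B_i}^2-m_{D_i}^2)\,
F_0^{(i)}(m_{P_j}^2)\;n_{ij},
\label{eq:fact}
\end{equation}
where $F_0^{(i)}$ is the $\bar B_i\to D_i$ form factor. The coefficient $a^{(j)}$ is the leading power value of $a_1$. It is the convolution of a hard kernel with the distribution amplitude of $P_j$, and does not depend on the spectator. The factorization theorem~\cite{BBNS,BPS} states that $n_{ij}=1+O(\Lambda/m_b)$, to all orders in $\alpha_s$. Color counting, with $c_2=O(1/N_c)$, gives $n_{ij}=1+O(1/N_c^2)$ at any $m_b$~\cite{NS}.

Every factor in Eq.~(\ref{eq:fact}) which depends on $i$ alone or on $j$ alone cancels in Eq.~(\ref{eq:def}). We are left with $1+\Delta=(1+\Delta_F)(1+\Delta_N)$, where
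\begin{eqnarray}
\ln(1+\Delta_F)&=&\int_{m_\pi^2}^{m_K^2}dq^2\,\frac{d}{dq^2}
\ln\frac{F_0^{(s)}(q^2)}{F_0^{(d)}(q^2)},\label{eq:DF}\\
\Delta_N&=&\frac{n_{dd}+n_{ss}-n_{ds}-n_{sd}}{n_{sd}}
+\frac{(n_{dd}-n_{ds})(n_{ss}-n_{ds})}{n_{ds}\,n_{sd}}.
\label{eq:DN}
\end{eqnarray}
Both expressions are exact; the right-hand side of Eq.~(\ref{eq:DN}), multiplied by $n_{ds}n_{sd}$, equals $n_{dd}n_{ss}-n_{ds}n_{sd}$.

The term $\Delta_F$ is kinematical. The logarithmic slope of $F_0$ is about $0.025$~GeV$^{-2}$~\cite{lattice}, and $m_K^2-m_\pi^2=0.22$~GeV$^2$. Even a 30\% difference between the two slopes gives only $|\Delta_F|\le0.002$.

The term $\Delta_N$ is of order $\epsilon^2$. In addition, it vanishes to all orders in $\epsilon$ both for $m_b\to\infty$ and for $N_c\to\infty$. In particular, the large breaking due to $f_K/f_\pi$ does not enter. New physics which changed $c_1$ and $c_2$ differently for $j=d$ and $j=s$ would change only $a^{(j)}$ at leading power, and would cancel as well.

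No other combination of the four color favored rates is protected in this way. Arbitrary first order breaking in $T$ rescales the tree rates as $\hat\Gamma_{ij}\to\alpha_i\beta_j\hat\Gamma_{ij}$. Such a rescaling can set three of the rates to unity, so that any invariant is a function of $R$.

To turn Eq.~(\ref{eq:DN}) into a number, we need a hypothesis on the size of the breaking, as does any flavor analysis. Let $\eta$ be the size of the corrections $n_{ij}-1$. Let $\epsilon_1$ and $\epsilon_2$ limit their relative dependence on the spectator and on the emitted meson, in the sense that
\begin{equation}
|n_{ss}-n_{ds}|\le\epsilon_1\eta,\quad
|n_{dd}-n_{ds}|\le\epsilon_2\eta,\quad
|n_{dd}+n_{ss}-n_{ds}-n_{sd}|\le\epsilon_1\epsilon_2\eta,
\label{eq:hyp}
\end{equation}
with arbitrary phases. The denominators in Eq.~(\ref{eq:DN}) are known. The measured branching ratios for $\bar B^0\to D^+K^-$ and $\bar B_s^0\to D_s^+\pi^-$ are $(2.05\pm0.08)\times10^{-4}$ and $(2.98\pm0.14)\times10^{-3}$~\cite{PDG}. The leading power values are $3.26\times10^{-4}$ and $4.42\times10^{-3}$~\cite{Bordone}. Thus $|n_{ds}|=0.79$ and $|n_{sd}|=0.82$. We attribute the whole deficit to power corrections and take $\eta=0.2$. Then
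\begin{equation}
|\Delta_N|\le\frac{\epsilon_1\epsilon_2\eta}{|n_{sd}|}
\Bigl(1+\frac{\eta}{|n_{ds}|}\Bigr)\simeq0.31\,\epsilon_1\epsilon_2 .
\label{eq:bound}
\end{equation}
For $\epsilon_1=\epsilon_2=0.3$, the level of breaking allowed in Ref.~\cite{Davies}, we obtain $|\Delta|\le\Delta_{\max}=0.030$, including $\Delta_F$. Since $f_K/f_\pi$ has been factored out, Ref.~\cite{Bordone} regards 10\% as a conservative value for the remaining breaking. Using it for $\epsilon_2$ alone gives $\Delta_{\max}=0.011$.

Equation~(\ref{eq:R}) also restricts the phase. It implies $|1+e|^2\le s_0\equiv\sqrt R/(1-\Delta_{\max})$. If $s_0<1$, then
\begin{equation}
-\cos\phi=\frac{1-|1+e|^2+|e|^2}{2|e|}
\ge\frac{1-s_0+|e|^2}{2|e|}\ge\sqrt{1-s_0},
\label{eq:phase}
\end{equation}
by the inequality of the arithmetic and geometric means. Equality holds for $|1+e|^2=s_0$ and $|e|^2=1-s_0$, so that the bound cannot be improved without information on $|e|$. The smaller of $|1+e_d|$ and $|1+e_s|$ does not exceed $|1+e|$. The same bound therefore holds for the phase of at least one of $e_d$ and $e_s$, however large the flavor breaking in $E$ may be.

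We now turn to the data. Let $\rho_i=\Gamma(\bar B_i\to D_iK^-)/\Gamma(\bar B_i\to D_i\pi^-)$. The ratio of the final momenta is $0.988$ for both spectators, so that $R=\rho_s/\rho_d$ to better than $10^{-3}$. The measurements $0.0822\pm0.0011\pm0.0025$~\cite{LHCb-d} and $0.0819\pm0.0020\pm0.0023$~\cite{Belle-d} have the weighted mean
\begin{equation}
\rho_d=0.0821\pm0.0020 .
\end{equation}

For $B_s^0$, the measured ratio is $0.0752\pm0.0015\pm0.0019$~\cite{LHCb-s}. It is untagged and contains the $b\to u$ transition, which we remove as in Refs.~\cite{DeBruyn,FM}. Let $r_{D_sK}$ be the modulus of the ratio of the $b\to u$ and $b\to c$ amplitudes, and let $y=\Delta\Gamma_s/2\Gamma_s=0.064$. The untagged rate into either charge state is proportional to
\[
(1+r_{D_sK}^2)\exp(-\Gamma_st)\,
\{\cosh(y\Gamma_st)+A^{\Delta\Gamma}\sinh(y\Gamma_st)\}.
\]
The same expression with $r_{D_sK}$ and $A^{\Delta\Gamma}$ set to zero holds for $D_s\pi$. Integrating over $t$, we find that the measured ratio is $\xi\rho_s$, with
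\begin{equation}
\xi=(1+r_{D_sK}^2)(1+y\bar A^{\Delta\Gamma}),
\label{eq:xi}
\end{equation}
where the bar denotes the mean over the two charge states. The time dependent analysis of Ref.~\cite{LHCb-CP} gives $r_{D_sK}=0.327\pm0.038$. Its two values of $A^{\Delta\Gamma}$ are $-0.05\pm0.15$ and $-0.30\pm0.14$, whose errors we treat as fully correlated. Then $\xi=1.094\pm0.027$, and
\begin{equation}
\rho_s=0.0687\pm0.0028,\qquad R=0.837\pm0.040 .
\end{equation}
All other errors have been added in quadrature. A systematic error common to the two $K/\pi$ ratios would cancel in $R$. Since $\ln R=-0.178\pm0.047$, the double ratio is below unity by $3.8\sigma$. Equation~(\ref{eq:R}) gives our main numerical result,
\begin{equation}
|1+e|=0.957\pm0.011\,({\rm exp})\pm0.015\,({\rm th}),
\label{eq:main}
\end{equation}
where the second error is the largest shift allowed by $\epsilon_1=\epsilon_2=0.3$. To explain the central value of $R$ without $W$ exchange would require $|\Delta|\ge0.085$, or $\epsilon_1\epsilon_2\ge0.27$ in Eq.~(\ref{eq:bound}).

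To compare with the earlier method, we use Eq.~(\ref{eq:fact}) to write the two ratios separately. Neglecting $\Delta_F$, we have
\begin{equation}
\rho_d=\rho_0\,\Bigl|\frac{n_{ds}}{n_{dd}}\Bigr|^2|1+e_d|^{-2},\qquad
\rho_s=\rho_0\,\Bigl|\frac{n_{ss}}{n_{sd}}\Bigr|^2|1+e_s|^{2}.
\label{eq:single}
\end{equation}
Here $\rho_0=0.0757\pm0.0004$ is the factorized value. It is the product of $|V_{us}f_K/V_{ud}f_\pi|^2=1/13.128$ and $|a^{(s)}/a^{(d)}|^2=0.995$~\cite{Bordone}, the squared form factor ratio $1.011$, and the momentum ratio $0.988$. The method of Refs.~\cite{FST,LLR} uses the first of these equations with $n_{dd}=n_{ds}$. But Eq.~(\ref{eq:hyp}) allows $|n_{dd}/n_{ds}-1|$ to be as large as $\epsilon_2\eta/|n_{ds}|\simeq0.25\,\epsilon_2$, which is of first order.

The two methods are compared in Table~2. Their central values agree, but the theoretical uncertainty of the double ratio is about five times smaller. With 30\% breaking, the single ratio says nothing about the sign of the interference, while the double ratio still favors a destructive one. It should be noted that Eq.~(\ref{eq:main}) refers to the mean $e$. The individual $e_d$ and $e_s$ can differ from it by amounts of order $\epsilon|e|\simeq0.03$, in opposite directions.

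\begin{table}[t]
\begin{quote}
Table~2. The single and the double ratio under the same hypothesis, Eq.~(\ref{eq:hyp}) with $\eta=0.2$. The first error is experimental and the second is the largest allowed shift. The significance of a value below unity and the lower bound on $|\phi|$ are evaluated for the least favorable shift. The bound uses the central value of $R$.
\end{quote}
\begin{center}
\begin{tabular}{c @{\quad} l c @{\quad} l c c}
\hline\hline
$(\epsilon_1,\epsilon_2)$ & $|1+e_d|$ from $\rho_d$ & Signif.
& $|1+e|$ from $R$ & Signif. & $|\phi|\ge$\\
\hline
$(0,\,0)$ & $0.961\pm0.012$ & $3.2\sigma$
& $0.957\pm0.011\pm0.001$ & $3.7\sigma$ & $107^\circ$\\
$(0.3,\,0.1)$ & $0.961\pm0.012\pm0.025$ & $1.1\sigma$
& $0.957\pm0.011\pm0.005$ & $3.3\sigma$ & $106^\circ$\\
$(0.3,\,0.3)$ & $0.961\pm0.012\pm0.079$ & none
& $0.957\pm0.011\pm0.015$ & $2.5\sigma$ & $104^\circ$\\
\hline\hline
\end{tabular}
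\end{center}
\end{table}

Two checks are available. First, Eq.~(\ref{eq:single}) shows that $W$ exchange moves $\rho_d$ and $\rho_s$ in opposite directions, whereas first order breaking in $T$ moves them together. If exchange dominates, their geometric mean should therefore be close to $\rho_0=0.0757$. The data give
\begin{equation}
\sqrt{\rho_d\rho_s}=0.0751\pm0.0018 .
\end{equation}
The high value of $\rho_d$ and the low value of $\rho_s$ thus have a common explanation. The latter was unexpected: the untagged ratio had been predicted to be $0.086^{+0.009}_{-0.007}$~\cite{DeBruyn,LHCb-s}.

Second, the derivation applies equally to $D^*_{(s)}$, since these decays also have a single partial wave. The untagged $B_s^0$ ratio is $0.068\pm0.005^{+0.003}_{-0.002}$~\cite{LHCb-star}. The $\bar B^0$ ratios $0.0841\pm0.0027$ and $0.0776\pm0.0045$~\cite{star} have the mean $0.0823\pm0.0023$. We do not need the $b\to u$ amplitude ratio $r$ in this case. Since $|A^{\Delta\Gamma}|\le2r/(1+r^2)$, Eq.~(\ref{eq:xi}) gives $\xi\ge1+r^2-2yr\ge1-y^2$ for any $r$. Hence the double ratio for the $D^*_{(s)}$ modes satisfies
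\begin{equation}
R^*\le0.83\pm0.08,
\end{equation}
which is an independent indication of destructive interference.

Next we include $\bar B^0\to D_s^+K^-$, whose branching ratio is $(2.7\pm0.5)\times10^{-5}$~\cite{PDG}. With $|V_{us}/V_{ud}|=0.231$ and equal $B^0$ and $B_s^0$ lifetimes, the pure tree rates quoted above give $|E_{ds}/T_{ds}|^2=0.0071$ and $|E_{ds}/T_{sd}|^2=0.0091$. From Eqs.~(\ref{eq:R}) and (\ref{eq:triangle}),
\begin{equation}
|e|=(0.090\pm0.008)\,\kappa,\qquad
\kappa=|E_{sd}/E_{ds}|^{1/2}\,\{1+O(\epsilon^2)\}.
\end{equation}
The factor $\kappa$ is not yet known, because $\bar B_s^0\to D^+\pi^-$ has not been observed. If $E_{sd}$ and $E_{ds}$ each lie within 30\% of $E_{dd}$, the square root lies between $0.73$ and $1.36$. We take $0.7\le\kappa\le1.4$. The first equality in Eq.~(\ref{eq:phase}), with $|1+e|^2=0.915$, gives $|\phi|=135^\circ$, $121^\circ$ and $114^\circ$ for $\kappa=0.7$, $1$ and $1.4$, respectively. Thus
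\begin{equation}
|\phi|=\bigl(121\pm9\,({\rm exp})\,{}^{+14}_{-8}\,(\kappa)\pm11\,(\Delta)\bigr)^\circ .
\end{equation}
The last error is for $\Delta_{\max}=0.030$, and becomes $4^\circ$ for $\Delta_{\max}=0.011$. The rates do not fix the sign of $\phi$. The error from $\kappa$ can be reduced to second order by experiment, since the $b\to c$ part of ${\cal B}(\bar B_s^0\to D^+\pi^-)$ is $1.5\times10^{-6}\,|E_{sd}/E_{ds}|^2$. A 20\% measurement of its ratio to ${\cal B}(\bar B^0\to D_s^+K^-)$ would fix $|E_{sd}/E_{ds}|^{1/2}$ to 5\%.

Finally, we consider $B^0\to D_s^+\pi^-$. The operators for $\bar b\to\bar u c\bar q_j$ also contain four different flavors and admit two contractions. These give the right half of Table~1. The proof of Eq.~(\ref{eq:triangle}) did not use color transparency, so that it holds for the primed quantities as well. The heavy quark suppression of the remainder is not available here, because the emitted meson is heavy. Let $r_{D\pi}$ be the modulus of the ratio of the $B^0\to D^+\pi^-$ and $\bar B^0\to D^+\pi^-$ amplitudes. By definition, $r_{D\pi}r_{D_sK}=(X'/X)^2$. Writing $X'/X=(X'/Y')(Y'/Y)(Y/X)$, we find
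\begin{equation}
r_{D\pi}^2\,r_{D_sK}^2=\frac{|1+e'|^4}{R}\,
\frac{\hat\Gamma(B^0\to D_s^+\pi^-)}{\hat\Gamma(\bar B_s^0\to D_s^+\pi^-)}\,
\frac{\hat\Gamma(B_s^0\to D^+K^-)}{\hat\Gamma(\bar B^0\to D^+K^-)}\,
\{1+O(\epsilon^2)\}.
\label{eq:bu}
\end{equation}
Each fraction of rates compares the $B^0$ and $B_s^0$ peaks in a single mass spectrum, and $f_s/f_d$ cancels in their product. With ${\cal B}(B^0\to D_s^+\pi^-)=(2.03\pm0.18)\times10^{-5}$~\cite{PDG}, Eq.~(\ref{eq:bu}) becomes
\begin{equation}
{\cal B}(B_s^0\to D^+K^-)=(1.1\pm0.3)\times10^{-6}\,
\Bigl(\frac{r_{D\pi}}{0.02}\Bigr)^2|1+e'|^{-4},
\end{equation}
up to terms of order $\epsilon^2$. A measurement of this rate, together with $r_{D\pi}$ from the $CP$ asymmetry in $B^0\to D^\mp\pi^\pm$, would determine the interference in the $b\to u$ decays without assuming factorization. At present this relation gives no new number for $B^0\to D_s^+\pi^-$ itself.

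In summary, the interference of $W$ exchange with the tree amplitude can be read from one double ratio of measured rates, without a hadronic model or fitted parameters. First order flavor breaking cancels in this ratio. Factorizable breaking cancels to all orders, up to a kinematical term of about $0.2\%$ or less. The data give $|1+e|=0.957\pm0.011$, so that exchange lowers the rates of $\bar B^0\to D^+\pi^-$ and $\bar B_s^0\to D_s^+K^-$ by about $8.5\%$ on average. Together with $\bar B^0\to D_s^+K^-$, they point to a strong phase near $120^\circ$. Since exchange does not contribute to the pure tree decays, it does not explain their deficit relative to factorization.

The order of the remainder has been derived, but its numerical limits rest on the hypothesis in Eq.~(\ref{eq:hyp}). With the present errors, the result is evidence for destructive interference and not yet an observation. The largest experimental error comes from the $B_s^0$ ratio, which was measured with only 3~fb$^{-1}$. A joint measurement of the two $K/\pi$ ratios with the data now available, and searches for $\bar B_s^0\to D^+\pi^-$ and $B_s^0\to D^+K^-$, would sharpen all of these results.

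\end{document}
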